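\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}

\title{On the limiting variance of stratified sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note concerns the stratified Monte Carlo estimator with many draws and many hyperrectangular strata. Etor\'e, Fort, Jourdain and Moulines proved that its limiting variance is determined by the stratification directions and the allocation density, wherever the boundaries of the strata are placed. We give a short proof of this result. In the $L^2$ space of the allocation density, the variance before rounding is exactly a difference of two inner products of orthogonal projections, and these projections tend to the identity. No change of variables and no remainder terms are needed. The proof removes one of the three original assumptions and weakens the other two. In the joint limit, it only requires the number of strata to be negligible compared with the number of draws. The same projections give the companion result on the optimal allocation under a second moment condition.
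\end{abstract}

\section{Introduction}

Many quantities computed by simulation, option prices among them, have the form $\E[\phi(Y)]$ for a random vector $Y$ of large dimension. Stratified sampling reduces the Monte Carlo error by cutting the sample space into cells and fixing in advance how many draws fall in each of them (see \citealp{G04}). In large dimension the cells are usually defined through a few linear functions of $Y$. One then has to choose the directions, the boundaries along each direction, and the allocation of the draws.

\citet{EFJM} showed that the boundaries have no effect on the first order variance once the strata are fine. This is their main theoretical result, and it is the reason why their algorithm adapts only the directions and the allocation. Their proof carries the problem to the unit cube by the quantile functions that define the strata. It then expresses the error through three families of remainder terms, which are controlled by polarization, symmetrization and the continuity of translations in $L^2$. A separate lemma deals with the rounding of the sample sizes.

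The aim of this note is to give a simpler proof. The variance before rounding is a sum over the strata, in which each term is a quadratic expression divided by the fraction $q_i$ of draws spent in stratum $i$. We take the allocation itself as the reference measure. Division by $q_i$ is then just averaging over the stratum, that is, an orthogonal projection, and the limit follows from the continuity of the inner product. The rounding is handled by one inequality on relative errors.

The stratified estimator is recalled in Section~\ref{sec:strat}. The results are stated and compared with earlier work in Section~\ref{sec:asymp}, and Section~\ref{sec:example} tests their assumptions on a Gaussian example. Complete proofs, which rely only on elementary measure theory, are in Section~\ref{sec:proofs}.

\section{A reminder on stratification}
\label{sec:strat}

Let $Y$ be a random vector in $\R^d$ and $\phi:\R^d\to\R$ a measurable function with $\E[\phi^2(Y)]<\infty$. Fix a $d\times m$ matrix $\mu$ with orthonormal columns, and suppose that $X=\mu^TY$ has a density $f$ with respect to the Lebesgue measure $\lambda$ on $\R^m$. Put
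\[
\psi(x)=\E[\phi(Y)\mid X=x],\qquad \zeta(x)=\E[\phi^2(Y)\mid X=x],
\]
choosing finite versions with $\psi^2\le\zeta$. The dependence on $\mu$ is left out of the notation.

Let $g_1,\dots,g_m$ be probability densities on $\R$ with distribution functions $G_1,\dots,G_m$. Write $g(x)=\prod_k g_k(x_k)$ and $G_k^{-1}(u)=\inf\{x: G_k(x)>0,\ G_k(x)\ge u\}$, where $\inf\emptyset=+\infty$. For an integer $I\ge1$, the \emph{strata} are the subsets of $\R^m$ given by
\[
S_i=\prod_{k=1}^m\Big(G_k^{-1}\Big(\frac{i_k-1}{I}\Big),\,G_k^{-1}\Big(\frac{i_k}{I}\Big)\Big],
\qquad i\in\{1,\dots,I\}^m .
\]
They are disjoint. Since the $G_k$ are continuous, each stratum has mass $I^{-m}$ under the probability measure $\gamma=g\cdot\lambda$. In particular, the strata cover $\R^m$ up to a $\gamma$-null set.

Let $p_i=\operatorname{P}(X\in S_i)$ and $\sigma_i^2=\Var(\phi(Y)\mid X\in S_i)$, with $\sigma_i=0$ if $p_i=0$. By the definition of the variance,
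\begin{equation}\label{eq:psigma}
p_i^2\sigma_i^2=\int_{S_i}f\,d\lambda\int_{S_i}\zeta f\,d\lambda-\Big(\int_{S_i}\psi f\,d\lambda\Big)^2 .
\end{equation}

An \emph{allocation} is a probability vector $\Q=(q_i)$ indexed by the strata. Given a total order on the indices and a budget of $M$ draws, stratum $i$ receives
$M_i=\lfloor M\sum_{j\le i}q_j\rfloor-\lfloor M\sum_{j<i}q_j\rfloor$
of them. As $M_i-Mq_i$ is a difference of two fractional parts,
\begin{equation}\label{eq:round}
|M_i-Mq_i|<1 .
\end{equation}
The stratified estimator averages $\phi$ over $M_i$ draws from the law of $Y$ given $X\in S_i$, and adds these averages with weights $p_i$. All draws being independent, its variance is
\[
\varsigma^2_{I,M}(\Q)=\sum_{i:\,M_i>0}\frac{p_i^2\sigma_i^2}{M_i}.
\]

\section{Asymptotic behavior of the variance}
\label{sec:asymp}

Let $\chi$ be a probability density on $\R^m$, and let $\Q_\chi$ be given by $q_i=\int_{S_i}\chi\,d\lambda$. With the conventions $0/0=0$ and $z/0=+\infty$ for $z>0$, set
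\[
\varsigma^2_\infty(\chi)=\int_{\R^m}\frac{f^2(\zeta-\psi^2)}{\chi}\,d\lambda .
\]
We make two assumptions. The first one ensures in particular that the $q_i$ are positive and sum to one.
\begin{description}
\item[B1] $\chi=0$ a.e.\ on $\{g=0\}$, and $\chi\ge\kappa g$ a.e.\ for some $\kappa>0$.
\item[B2] $\int h^2/\chi\,d\lambda<\infty$ for $h\in\{f,\zeta f,\psi f\}$.
\end{description}

\begin{proposition}\label{prop:main}
Under B1 and B2,
\[
\lim_{I\to\infty}\lim_{M\to\infty}M\varsigma^2_{I,M}(\Q_\chi)=\varsigma^2_\infty(\chi).
\]
Moreover, for every sequence of integers with $I_M\to\infty$ and $I_M^m/M\to0$,
\[
\lim_{M\to\infty}M\varsigma^2_{I_M,M}(\Q_\chi)=\varsigma^2_\infty(\chi).
\]
\end{proposition}

This statement contains Proposition~1 of \citet{EFJM}, where the same two limits are obtained for $m<d$ under the following assumptions.
\begin{description}
\item[A1] $\int\chi^2/g\,d\lambda<\infty$, and $\chi/g$ has a positive essential infimum under $\gamma$.
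\item[A2] $\int h^2/g\,d\lambda<\infty$ for $h\in\{f,\zeta f,\psi f\}$.
\item[A3] $\int f^4(\zeta-\psi^2)^2/(\chi^2g)\,d\lambda<\infty$.
\end{description}
Indeed, the integral in A1 can only be finite if $\chi=0$ a.e.\ on $\{g=0\}$, so A1 implies B1. Then $h^2/\chi\le h^2/(\kappa g)$ a.e., so A2 implies B2. Assumption A3 is not needed. For the joint limit, these authors require $I_M\to\infty$ and either (i) $f/\chi$ essentially bounded and $I_M^m/M\to0$, or (ii) $I_M^{2m}/M\to0$. Both cases are covered by Proposition~\ref{prop:main}.

\begin{remark}\label{rem:prop}
For the proportional allocation $\chi=f$, the limit is $\E[\Var(\phi(Y)\mid X)]$. This case goes back to \citet[Lemma~4.1]{GHS} for $m=1$. \citet[Lemma~2.2]{AC} prove the iterated limit for proportional allocation and general nested partitions, by martingale convergence. Like them, we read averages over strata as conditional expectations. Their argument does not cover Proposition~\ref{prop:main}, because the allocation is not proportional and the partitions for $I$ and $I+1$ are not nested. To our knowledge, the proof of \citet{EFJM} is the only earlier one for a general $\chi$.
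\end{remark}

\begin{remark}
The ingredients of our proof are classical. Lemma~\ref{lem:proj} below is an instance of the convergence of conditional expectations along non-monotone $\sigma$-fields (see \citealp{K74,AB}). For the measure $\gamma$, it is equivalent to the remainder estimate of \citet[Lemma~3]{EFJM}. Writing $\sum_i p_i^2/q_i$ as the squared norm of an averaged likelihood ratio is a standard device for quantized $\chi^2$ divergences (on such divergences, see \citealp{V02,MPV}). What we add is the observation that the whole stratified variance has a bilinear form of this kind under $\chi\cdot\lambda$, which makes the remainder terms unnecessary.
\end{remark}

We turn to the best allocation. Let $s=\sqrt{\zeta-\psi^2}$ and $L=\int sf\,d\lambda$, which is finite because $s^2\le\zeta$. When $L>0$, the Cauchy--Schwarz inequality shows that $\varsigma^2_\infty(\chi)$ is minimal at $\chi^\star=sf/L$, with value $L^2$. For given strata, the counterpart of $\chi^\star$ is the allocation $\Q^\star$ of \citet{N34},
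\[
q_i^\star=\frac{p_i\sigma_i}{L_I},\qquad L_I=\sum_j p_j\sigma_j .
\]
It can be learnt during the simulation \citep{EJ}.

\begin{proposition}\label{prop:opt}
Assume that $L>0$ and that $f=0$ a.e.\ on $\{g=0\}$. Then
\[
\lim_{I\to\infty}\sum_i\Big|q_i^\star-\int_{S_i}\chi^\star\,d\lambda\Big|=0 .
\]
If $I_M\to\infty$ and $I_M^m/M\to0$, then $M\varsigma^2_{I_M,M}(\Q^\star)\to\varsigma^2_\infty(\chi^\star)=L^2$.
\end{proposition}

This is Proposition~2 of \citet{EFJM}, with A2 replaced by one of its consequences. The only moment condition left is $\E[\phi^2(Y)]<\infty$.

\section{A Gaussian example}
\label{sec:example}

Let $Y$ be standard Gaussian in $\R^2$, $X=Y_1$ and $\phi(Y)=Y_2$, so that $\psi=0$, $\zeta=1$ and $\sigma_i=1$. Take for both $g$ and $\chi$ the centered Gaussian density with variance $\tau^2$. Then A1 and B1 hold, and
\[
\varsigma^2_\infty(\chi)=\int \frac{f^2}{g}\,d\lambda=\frac{\tau^2}{\sqrt{2\tau^2-1}}\quad\text{if }\tau^2>\tfrac12,
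\]
the integral being infinite otherwise. Proposition~\ref{prop:main} thus applies exactly when $\varsigma^2_\infty(\chi)$ is finite. By comparison, A3 reads $\int f^4/g^3\,d\lambda<\infty$ and requires $\tau^2>3/4$, while $f/\chi$ is bounded only for $\tau^2\ge1$.

The condition $I_M^m/M\to0$ cannot be relaxed to boundedness. Take $\tau=1$, $I$ even and $M=3I/2$. Then $p_i=q_i=1/I$, half of the strata receive one draw and the others receive two. Hence $M\varsigma^2_{I,M}(\Q_\chi)=\frac32\big(\frac12+\frac14\big)=\frac98$, whereas $\varsigma^2_\infty(\chi)=1$.

\section{Proofs}
\label{sec:proofs}

Let $\nu$ be a probability measure on $\R^m$ with $\nu\ll\gamma$, so that the strata cover $\nu$-almost all of $\R^m$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\nu)$. Let $\Pi_I$ be the orthogonal projection of $L^2(\nu)$ onto the span of the $\ind_{S_i}$. On each stratum with $\nu(S_i)>0$, the function $\Pi_Iu$ equals the $\nu$-average of $u$ over that stratum. Therefore
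\begin{equation}\label{eq:inner}
\langle\Pi_Iu,\Pi_Iv\rangle=\sum_{i:\,\nu(S_i)>0}\frac1{\nu(S_i)}\int_{S_i}u\,d\nu\int_{S_i}v\,d\nu .
\end{equation}

\begin{lemma}\label{lem:proj}
For every $u\in L^2(\nu)$, $\|\Pi_Iu-u\|\to0$ as $I\to\infty$.
\end{lemma}

\begin{proof}
The indicators of the orthants $B=\prod_k(-\infty,t_k]$ span a dense subspace of $L^2(\nu)$: if $v$ is orthogonal to all of them, the finite signed measure $v\cdot\nu$ has zero distribution function, so $v=0$. Since the $\Pi_I$ are linear contractions, it suffices to treat $u=\ind_B$.

Let $C_I$ be the union of the strata that meet one of the $m$ hyperplanes $\{x_k=t_k\}$. Each hyperplane meets at most $I^{m-1}$ strata, so $\gamma(C_I)\le m/I$. By absolute continuity, $\nu(C_I)\to0$. Every other stratum lies inside $B$ or outside $B$, and $\Pi_I\ind_B=\ind_B$ on it. As $0\le\Pi_I\ind_B\le1$, we get $\|\Pi_I\ind_B-\ind_B\|^2\le\nu(C_I)\to0$.
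\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $\nu=\chi\cdot\lambda$. By B1, $\nu\ll\gamma$ and $\nu(S_i)=q_i\ge\kappa I^{-m}$. By B2, $f=0$ a.e.\ on $\{\chi=0\}$, and the functions
\[
a=f/\chi,\qquad b=\zeta f/\chi,\qquad c=\psi f/\chi
\]
belong to $L^2(\nu)$. The three integrals in \eqref{eq:psigma} are the $\nu$-integrals of $a$, $b$ and $c$ over $S_i$. Hence, by \eqref{eq:inner} and Lemma~\ref{lem:proj},
\begin{equation}\label{eq:key}
V_I:=\sum_i\frac{p_i^2\sigma_i^2}{q_i}
=\langle\Pi_Ia,\Pi_Ib\rangle-\|\Pi_Ic\|^2
\ \xrightarrow[I\to\infty]{}\
\langle a,b\rangle-\|c\|^2=\varsigma^2_\infty(\chi).
\end{equation}
Now put $\varepsilon=I^m/(\kappa M)$. By \eqref{eq:round}, $|M_i/(Mq_i)-1|<1/(Mq_i)\le\varepsilon$ for all $i$. When $\varepsilon<1$, all the $M_i$ are therefore positive, and comparing term by term gives
\begin{equation}\label{eq:sandwich}
\frac{V_I}{1+\varepsilon}\le M\varsigma^2_{I,M}(\Q_\chi)\le\frac{V_I}{1-\varepsilon}.
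\end{equation}
As $M\to\infty$, we have $\varepsilon\to0$ both for fixed $I$ and for $I=I_M$. The two assertions follow from \eqref{eq:key} and \eqref{eq:sandwich}.
\end{proof}

\begin{remark}
In Proposition~\ref{prop:main}, B2 may be replaced by the condition $f\le K\chi$ a.e.\ for some constant $K$, which holds for the proportional allocation. Indeed, in that case $0\le a\le K$ and $\int b\,d\nu=\E[\phi^2(Y)]<\infty$, and $c\in L^2(\nu)$ because $c^2\le ab$. The identity in \eqref{eq:key} becomes $V_I=\int(\Pi_Ia)\,b\,d\nu-\|\Pi_Ic\|^2$. Since $0\le\Pi_Ia\le K$ and $\Pi_Ia\to a$ in $\nu$-probability, the integral tends to $\int ab\,d\nu$ by dominated convergence. The rest of the proof is unchanged.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
This time take $\nu=f\cdot\lambda$. Then $\nu\ll\gamma$ and $\nu(S_i)=p_i$. Since $s^2+\psi^2=\zeta$ is $\nu$-integrable, $s$ and $\psi$ belong to $L^2(\nu)$. Denote by $\langle u\rangle_i$ the $\nu$-average of $u$ over $S_i$, taken to be $0$ if $p_i=0$. By Jensen's inequality,
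\[
\sigma_i^2=\langle s^2\rangle_i+\langle\psi^2\rangle_i-\langle\psi\rangle_i^2\ \ge\ \langle s\rangle_i^2 .
\]
Thus $L_I-L=\sum_ip_i(\sigma_i-\langle s\rangle_i)$ is a sum of nonnegative terms. As in \citet{EFJM}, we combine the Cauchy--Schwarz inequality with the bound $(x-y)^2\le x^2-y^2$ for $x\ge y\ge0$:
\[
(L_I-L)^2\le\sum_ip_i\big(\sigma_i^2-\langle s\rangle_i^2\big)
=\|s\|^2-\|\Pi_Is\|^2+\|\psi\|^2-\|\Pi_I\psi\|^2 .
\]
By Lemma~\ref{lem:proj}, $L_I\to L$. Since $\int_{S_i}\chi^\star\,d\lambda=p_i\langle s\rangle_i/L$, the first assertion follows from
\[
\sum_i\Big|\frac{p_i\sigma_i}{L_I}-\frac{p_i\langle s\rangle_i}{L}\Big|
\le\frac{L_I-L}{L_I}+L\Big(\frac1L-\frac1{L_I}\Big)=\frac{2(L_I-L)}{L_I}.
\]

For the second assertion, write $M\varsigma^2_{I,M}(\Q^\star)=L_I^2\sum_iw_i$, where $w_i=M(q_i^\star)^2/M_i$ if $M_i\ge1$ and $w_i=0$ otherwise. By \eqref{eq:round}, if $M_i=0$ then $|w_i-q_i^\star|=q_i^\star<1/M$, and if $M_i\ge1$ then
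\[
|w_i-q_i^\star|=\frac{q_i^\star\,|Mq_i^\star-M_i|}{M_i}\le\frac{q_i^\star}{M_i}\le\frac{M_i+1}{MM_i}\le\frac2M .
\]
Summing over the strata gives $|\sum_iw_i-1|\le2I^m/M$. Together with $L_I\to L$, this yields $M\varsigma^2_{I_M,M}(\Q^\star)\to L^2$.
\end{proof}

\end{document}
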